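\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\hel}{\mathfrak{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\heff}{h_{\mathsf{eff}}}

\begin{document}

\title[Thin films with bulk DMI: a short proof]{Thin films with bulk Dzyaloshinskii--Moriya interaction: a short proof of the dimension reduction}
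\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Micromagnetics, thin films, Dzyaloshinskii--Moriya interaction, $\Gamma$-convergence, Landau--Lifshitz--Gilbert equation}
\subjclass[2020]{49J45, 35Q60, 82D40}

\begin{abstract}
We give a short, self-contained proof of the thin-film limit of the micromagnetic energy with bulk Dzyaloshinskii--Moriya interaction, a theorem of Davoli, Di~Fratta, Praetorius, and Ruggeri. Rotating the magnetization about the normal to the film, by an angle proportional to the height, turns the energy into the rescaled Dirichlet energy plus a continuous perturbation. One asymptotic identity then yields the lower bound, the recovery sequence, and the strong convergence of minimizers. Applied to test functions, the same rotation removes the singular term from the Landau--Lifshitz--Gilbert equation and gives the limiting dynamics. We also prove an initial-layer estimate that is needed for the limiting energy inequality.
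\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chiral effects in thin ferromagnets}

In a crystal without a center of inversion, the Dzyaloshinskii--Moriya interaction (DMI) makes it favorable for the magnetization to twist. In a thin film the twist also takes place across the thickness. Its amplitude vanishes with the thickness, but the energy it saves per unit volume does not, and it appears in the two-dimensional model as an additional easy-plane anisotropy. This was proved in \cite{DDPR}. The purpose of this paper is to give a simpler proof.

We begin with the setting. Let $\omega\subset\RR^2$ be a bounded Lipschitz domain, let $\kappa\in\RR$ be the DMI constant, and let $0<\eps\le1$. The film $\omega\times(0,\eps)$ is rescaled to $\M:=\omega\times(0,1)$, with points $x=(\sigma,s)$. We write
\[
\nabla_\omega:=(\partial_1,\partial_2),\quad
\nabla_\eps:=(\partial_1,\partial_2,\eps^{-1}\partial_s),\quad
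\curl_\omega:=e_1\times\partial_1+e_2\times\partial_2,\quad
\curl_\eps:=\nabla_\eps\times{}.
\]
The norm and the scalar product of $L^2(\M)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Maps on $\omega$ are identified with $s$-independent maps on $\M$; this preserves $L^2$ norms. For $u\in L^2(\M,\RR^3)$, extended by zero, the rescaled stray field $h_\eps[u]$ is the unique solution in $L^2(\RR^3,\RR^3)$ of
\begin{equation}\label{eq:maxwell}
\curl_\eps h_\eps[u]=0,\qquad \nabla_\eps\cdot\big(h_\eps[u]+u\chi_\M\big)=0\qquad\text{in }\RR^3 .
\end{equation}
The energy per unit thickness of a magnetization $u\in H^1(\M,\Stwo)$ is
\begin{equation}\label{eq:Feps}
\F_\eps(u):=\frac12\|\nabla_\eps u\|^2+\kappa\langle\curl_\eps u,u\rangle+\frac12\|h_\eps[u]\|_{L^2(\RR^3)}^2 .
\end{equation}
We shall also use the helical derivatives (cf.\ \cite{Melcher,DDPR})
\[
\hel_iu:=\partial_iu-\kappa\,e_i\times u\quad(i=1,2),\qquad
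\hel_3^\eps u:=\eps^{-1}\partial_su-\kappa\,e_3\times u .
\]
The set $H^1(\M,\Stwo)$ inherits the weak and strong topologies of $H^1(\M,\RR^3)$. Limits are taken along an arbitrary sequence $\eps\to0$, and $C$ denotes constants independent of $\eps$.

\subsection{State of the art}

For $\kappa=0$, the reduction of the stray field to a local anisotropy is due to Gioia and James \cite{GJ} and to Carbou \cite{Carbou}; see \cite{Kreisbeck} for another approach. The case of bulk DMI was settled by Davoli, Di~Fratta, Praetorius, and Ruggeri \cite{DDPR}. Their static result was extended to curved films and general targets in \cite{DS}, and to wires in \cite{DRS}. Other scalings, in which boundary vortices appear, are treated in \cite{LO,ILO}.

The static proofs in \cite{DDPR,DRS} follow the same scheme. For the lower bound, one extracts a weak limit of the rescaled transverse derivatives. For the upper bound, one adds a linear corrector to the limit map, projects the sum onto the sphere, and passes to the limit in the derivatives of the projection. A further argument gives the strong convergence of minimizers. In \cite{DDPR} the limit of the stray field is taken from \cite{Carbou}, and in the dynamic problem the weak limit of $\eps^{-1}\partial_su_\eps$ has to be identified before the limiting equation can be derived.

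The tool we use instead comes from physics. The DMI can be read as an $SO(3)$ gauge field, and its component in any one direction can be removed by a position-dependent rotation of the spins; see Shekhtman, Entin-Wohlman, and Aharony \cite{SEA} for lattice models and Hill, Slastikov, and Tchernyshyov \cite{HST} for the continuum. The twist across a film was described by Rybakov, Borisov, and Bogdanov \cite{RBB}, and the corrector of \cite{DDPR} is the first-order Taylor term of our rotation. We are not aware of an earlier use of the exact rotation to prove the theorems below.

\subsection{Contributions of the present work}

Our main contribution is a new proof of the following result, which is \cite[Theorem~1.1]{DDPR}.

\begin{theorem}\label{thm:static}
For $u\in H^1(\omega,\Stwo)$ let
\begin{equation}\label{eq:F0}
\F_0(u):=\frac12\|\nabla_\omega u\|^2+\kappa\langle\curl_\omega u,u\rangle+\frac{1+\kappa^2}{2}\|u\cdot e_3\|^2-\frac{\kappa^2}{2}|\omega| ,
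\end{equation}
and let $\F_0:=+\infty$ on the rest of $H^1(\M,\Stwo)$. In the weak topology of $H^1(\M,\Stwo)$, the family $(\F_\eps)$ is equicoercive and $\Gamma$-converges to $\F_0$. If $u_\eps$ minimizes $\F_\eps$ for each $\eps$, then a subsequence of $(u_\eps)$ converges strongly in $H^1(\M,\Stwo)$ to a minimizer of $\F_0$.
\end{theorem}

Let $R_\eps=R_\eps(s)$ be the rotation about $e_3$ by the angle $\kappa\eps s$. We show that, whenever $u_\eps\wto u$ in $H^1(\M,\Stwo)$ and $\partial_su=0$,
\begin{equation}\label{eq:key}
\F_\eps(u_\eps)=\F_0(u)+\frac12\big\|\nabla_\eps\big(R_\eps^{-1}u_\eps-u\big)\big\|^2+o(1).
\end{equation}
The square is nonnegative, which is the lower bound. It vanishes for $u_\eps=R_\eps u$, which is the upper bound. It must tend to zero along minimizers, which is their strong convergence. Thus we need neither a weak limit of $\eps^{-1}\partial_su_\eps$, nor a projection onto the sphere, nor any general theorem on $\Gamma$-convergence. The limit of the stray field is proved directly in a few lines.

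The rotation also shortens the passage to the limit in the Landau--Lifshitz--Gilbert (LLG) equation with damping $\alpha>0$. The next statement is \cite[Theorem~1.2]{DDPR}; weak solutions are defined in Section~\ref{sec:LLG}.

\begin{theorem}\label{thm:dynamic}
Let $u^0\in H^1(\omega,\Stwo)$ and, for each $\eps$, let $u_\eps$ be a weak solution of the LLG equation for $\F_\eps$ with initial datum $u^0$. Along a subsequence, $u_\eps$ converges weakly$^*$ in $L^\infty(\RR_+;H^1(\M,\RR^3))$ to a map $u_0\in L^\infty(\RR_+;H^1(\omega,\Stwo))$, which lies in $H^1(\omega\times(0,T),\Stwo)$ for all $T>0$ and is a weak solution of
\begin{equation}\label{eq:LLG0}
\begin{cases}
\partial_tu_0=-u_0\times\heff^0[u_0]+\alpha\,u_0\times\partial_tu_0&\text{in }\omega\times\RR_+,\\
\partial_nu_0=-\kappa\,u_0\times n&\text{on }\partial\omega\times\RR_+,\\
u_0(0)=u^0&\text{in }\omega,
\end{cases}
\end{equation}
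where $\heff^0[u]:=\Delta_\omega u-2\kappa\curl_\omega u-(1+\kappa^2)(u\cdot e_3)e_3$. Moreover,
\begin{equation}\label{eq:energy0}
\F_0(u_0(T))+\alpha\int_0^T\|\partial_tu_0\|^2\dd t\le\F_0(u^0)\qquad\text{for a.e.\ }T>0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:excess}
The datum $u^0$ is not twisted, so in general it is not a recovery sequence for itself. Indeed, we shall see that
\begin{equation}\label{eq:excess}
\lim_{\eps\to0}\F_\eps(u^0)=\F_0(u^0)+\frac12\|g\|^2,\qquad g:=\kappa\,e_3\times u^0 .
\end{equation}
The last step of the proof in the arXiv version of \cite{DDPR} uses $\F_0(u^0)$ as the value of this limit, and so gives \eqref{eq:energy0} only with the extra term $\frac12\|g\|^2$ on the right. We obtain \eqref{eq:energy0} as stated by showing that the excess is dissipated on the time scale $\eps^2$ (Proposition~\ref{prop:layer}).
\end{remark}

\subsection{Outline}

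Section~\ref{sec:static} contains the complete proof of Theorem~\ref{thm:static}. Section~\ref{sec:LLG} is independent of the part on minimizers and proves Theorem~\ref{thm:dynamic}. The finite element scheme of \cite{DDPR} is not discussed here.

\section{Gamma-convergence: Proof of Theorem~\ref{thm:static}}\label{sec:static}

Since $|u|=1$ and $|\curl_\eps u|\le\sqrt2\,|\nabla_\eps u|$ pointwise, Young's inequality gives
\begin{equation}\label{eq:coercive}
\F_\eps(u)\ge\frac14\|\nabla_\eps u\|^2-2\kappa^2|\omega|\qquad\text{for all }u\in H^1(\M,\Stwo).
\end{equation}

We next record the limit of the stray field. The result is classical \cite{GJ,Carbou}, and so is the Fourier representation used to prove it (see, e.g., \cite{KS}). Put $h_0[u]:=-(u\cdot e_3)e_3\,\chi_\M$.

\begin{lemma}\label{lem:stray}
The linear maps $h_\eps:L^2(\M,\RR^3)\to L^2(\RR^3,\RR^3)$ have norm at most $1$. If $u_\eps\to u$ in $L^2(\M)$, then $h_\eps[u_\eps]\to h_0[u]$ in $L^2(\RR^3)$.
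\end{lemma}

\begin{proof}
Let $\nu_\eps(\xi)$ be the unit vector in the direction of $(\xi_1,\xi_2,\eps^{-1}\xi_3)$. By \eqref{eq:maxwell}, $h_\eps$ is the Fourier multiplier with symbol $-\nu_\eps\otimes\nu_\eps$. This symbol has norm $1$ and tends to $-e_3\otimes e_3$ wherever $\xi_3\ne0$. By Plancherel's theorem and dominated convergence, $h_\eps$ is a contraction and $h_\eps[u]\to h_0[u]$. Finally, $\|h_\eps[u_\eps-u]\|_{L^2(\RR^3)}\le\|u_\eps-u\|\to0$.
\end{proof}

The rotation $R_\eps$ is characterized by $R_\eps(0)=\mathrm{Id}$ and $\partial_s(R_\eps a)=\kappa\eps\,e_3\times R_\eps a$ for $a\in\RR^3$. Hence, for every $v\in H^1(\M,\RR^3)$,
\begin{equation}\label{eq:gauge}
\partial_i(R_\eps v)=R_\eps\partial_iv\quad(i=1,2),\qquad
\hel_3^\eps(R_\eps v)=\eps^{-1}R_\eps\partial_sv .
\end{equation}
Multiplication by $R_\eps^{\pm1}$ preserves the constraint $|v|=1$. Since $\|R_\eps^{\pm1}-\mathrm{Id}\|_{C^1([0,1])}\le C\eps$, we also have
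\begin{equation}\label{eq:close}
\|R_\eps^{\pm1}v-v\|_{H^1(\M)}\le C\eps\|v\|_{H^1(\M)} .
\end{equation}

\begin{proposition}\label{prop:key}
If $u_\eps\wto u$ in $H^1(\M,\Stwo)$ and $\partial_su=0$, then \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
For $\eps\ge0$ and $m\in H^1(\M,\Stwo)$ set
\[
\Lo_\eps(m):=\kappa\langle\curl_\omega m,m\rangle-\frac{\kappa^2}{2}\|e_3\times m\|^2+\frac12\|h_\eps[m]\|^2_{L^2(\RR^3)} .
\]
We have $\curl_\eps m\cdot m=\curl_\omega m\cdot m-\eps^{-1}\partial_sm\cdot(e_3\times m)$. Completing the square in the normal direction and using \eqref{eq:gauge}, we find
\begin{equation}\label{eq:split}
\F_\eps(m)=\frac12\|\nabla_\omega m\|^2+\frac12\|\hel_3^\eps m\|^2+\Lo_\eps(m)
=\frac12\|\nabla_\eps(R_\eps^{-1}m)\|^2+\Lo_\eps(m).
\end{equation}
Also, $\F_0(u)=\frac12\|\nabla_\omega u\|^2+\Lo_0(u)$, because $|e_3\times u|^2=1-(u\cdot e_3)^2$.

By Rellich's theorem $u_\eps\to u$ in $L^2$, while $\curl_\omega u_\eps\wto\curl_\omega u$ in $L^2$. With Lemma~\ref{lem:stray}, this gives $\Lo_\eps(u_\eps)\to\Lo_0(u)$. Put $v_\eps:=R_\eps^{-1}u_\eps$. Since $\partial_su=0$,
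\[
\|\nabla_\eps v_\eps\|^2=\|\nabla_\omega u\|^2+\|\nabla_\eps(v_\eps-u)\|^2+2\langle\nabla_\omega u,\nabla_\omega(v_\eps-u)\rangle .
\]
The last term tends to zero, because $v_\eps\wto u$ in $H^1$ by \eqref{eq:close}. Now \eqref{eq:key} follows from \eqref{eq:split} with $m=u_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
\emph{Equicoercivity.} By \eqref{eq:coercive}, for each $c\in\RR$ the sets $\{\F_\eps\le c\}$, $0<\eps\le1$, lie in one closed ball of $H^1(\M,\RR^3)$. The intersection of this ball with $H^1(\M,\Stwo)$ is weakly compact by Rellich's theorem. Moreover, $\|\partial_su_\eps\|\le C\eps$ along any sequence with bounded energies, so every weak limit of such a sequence is independent of $s$.

\emph{Lower bound.} Let $u_\eps\wto u$. If $\partial_su\ne0$, the previous sentence shows that $\F_\eps(u_\eps)\to+\infty$. If $\partial_su=0$, then $\liminf\F_\eps(u_\eps)\ge\F_0(u)$ by \eqref{eq:key}.

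\emph{Upper bound.} Only maps $w\in H^1(\omega,\Stwo)$ need to be considered. By \eqref{eq:close}, $R_\eps w\to w$ strongly in $H^1(\M,\Stwo)$, and \eqref{eq:key} reads $\F_\eps(R_\eps w)=\F_0(w)+o(1)$.

\emph{Minimizers.} If $u_\eps$ minimizes $\F_\eps$, then $\F_\eps(u_\eps)\le\F_\eps(e_1)\le\frac12|\omega|$. Hence $u_\eps\wto u\in H^1(\omega,\Stwo)$ along a subsequence. For every $w\in H^1(\omega,\Stwo)$, we apply \eqref{eq:key} to both sides of $\F_\eps(u_\eps)\le\F_\eps(R_\eps w)$ and get
\[
\F_0(u)+\frac12\limsup_{\eps\to0}\big\|\nabla_\eps(R_\eps^{-1}u_\eps-u)\big\|^2\le\F_0(w).
\]
Thus $u$ minimizes $\F_0$. The choice $w=u$ shows that $R_\eps^{-1}u_\eps\to u$ strongly in $H^1$, and then $u_\eps\to u$ strongly in $H^1$ by \eqref{eq:close}.
\end{proof}

\section{The time-dependent case: Proof of Theorem~\ref{thm:dynamic}}\label{sec:LLG}

The LLG equation for $\F_\eps$ is $\partial_tu=-u\times\heff^\eps[u]+\alpha\,u\times\partial_tu$ with natural boundary conditions. As in \cite{DDPR}, the effective field is defined on $\phi\in H^1(\M,\RR^3)$ by
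\begin{equation}\label{eq:heff}
-\langle\heff^\eps[u],\phi\rangle:=\sum_{i=1}^2\langle\hel_iu,\hel_i\phi\rangle+\langle\hel_3^\eps u,\hel_3^\eps\phi\rangle-\langle h_\eps[u],\phi\rangle ,
\end{equation}
and testing the equation with $\varphi$ means evaluating \eqref{eq:heff} at $\phi=\varphi\times u$. By the Jacobi identity, each helical derivative $\hel$ satisfies $\hel(\varphi\times u)=\hel\varphi\times u+\varphi\times\hel u$. Therefore $\hel u\cdot\hel(\varphi\times u)=(u\times\hel u)\cdot\hel\varphi$, and the notion of weak solution used in \cite{DDPR}, which goes back to \cite{AS}, takes the following form. We write $\M_T:=\M\times(0,T)$.

\begin{definition}\label{def:weak}
A map $u\in L^\infty(\RR_+;H^1(\M,\Stwo))$ is a weak solution of the LLG equation for $\F_\eps$ with datum $u^0$ if $u\in H^1(\M_T,\Stwo)$ for all $T>0$, $u(0)=u^0$ in the sense of traces,
\begin{multline}\label{eq:weak}
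\int_0^T\big\langle\partial_tu-\alpha\,u\times\partial_tu+u\times h_\eps[u],\varphi\big\rangle\dd t\\
=\sum_{i=1}^2\int_0^T\langle u\times\hel_iu,\hel_i\varphi\rangle\dd t+\int_0^T\langle u\times\hel_3^\eps u,\hel_3^\eps\varphi\rangle\dd t
\end{multline}
for all $T>0$ and $\varphi\in H^1(\M_T,\RR^3)$, and
\begin{equation}\label{eq:energy}
\F_\eps(u(T))+\alpha\int_0^T\|\partial_tu\|^2\dd t\le\F_\eps(u^0)\qquad\text{for a.e.\ }T>0.
\end{equation}
\end{definition}

The weak form of the equation and the boundary condition in \eqref{eq:LLG0} is
\begin{equation}\label{eq:weak0}
\int_0^T\big\langle\partial_tu-\alpha\,u\times\partial_tu+u\times h_0[u],\psi\big\rangle\dd t
=\sum_{i=1}^2\int_0^T\langle u\times\hel_iu,\hel_i\psi\rangle\dd t
\end{equation}
for all $T>0$ and $\psi\in H^1(\omega\times(0,T),\RR^3)$. To see this, expand
\begin{multline*}
\sum_{i=1}^2\langle\hel_iu,\hel_i\phi\rangle-\langle h_0[u],\phi\rangle-\kappa^2\langle u,\phi\rangle\\
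=\langle\nabla_\omega u,\nabla_\omega\phi\rangle+\kappa\langle\curl_\omega u,\phi\rangle+\kappa\langle u,\curl_\omega\phi\rangle+(1+\kappa^2)\langle u\cdot e_3,\phi\cdot e_3\rangle .
\end{multline*}
The term $\langle u,\phi\rangle$ vanishes for $\phi=\psi\times u$. The right-hand side is the first variation of \eqref{eq:F0}, and for smooth $u$ it equals $-\langle\heff^0[u],\phi\rangle+\int_{\partial\omega}(\partial_nu+\kappa\,u\times n)\cdot\phi$.

From now on $u_\eps$ is as in Theorem~\ref{thm:dynamic}. Since $\hel_3^\eps u^0=-g$, the first equality in \eqref{eq:split} and Lemma~\ref{lem:stray} prove \eqref{eq:excess}. In particular $\F_\eps(u^0)\le C$, and \eqref{eq:coercive} and \eqref{eq:energy} give
\begin{equation}\label{eq:bounds}
\operatorname*{ess\,sup}_{t>0}\|\nabla_\eps u_\eps(t)\|^2+\int_0^\infty\|\partial_tu_\eps\|^2\dd t\le C .
\end{equation}
We shall twice use the following elementary fact: on a bounded domain,
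\begin{equation}\label{eq:product}
|a_\eps|=1,\quad a_\eps\to a\text{ in }L^2,\quad f_\eps\wto f\text{ in }L^2
\quad\Longrightarrow\quad a_\eps\times f_\eps\wto a\times f\text{ in }L^2 .
\end{equation}

\begin{proposition}\label{prop:limit}
A subsequence of $(u_\eps)$ converges to a map $u_0$ as described in Theorem~\ref{thm:dynamic}, and $u_0$ satisfies $u_0(0)=u^0$ and \eqref{eq:weak0}.
\end{proposition}

\begin{proof}
By \eqref{eq:bounds}, along a subsequence $u_\eps\to u_0$ weakly$^*$ in $L^\infty(\RR_+;H^1(\M))$ and weakly in $H^1(\M_T)$ for every $T$. By Rellich's theorem the convergence is strong in $L^2(\M_T)$. Thus $|u_0|=1$, $\partial_su_0=0$, and $u_0(0)=u^0$. Lemma~\ref{lem:stray} and dominated convergence in $t$ give $h_\eps[u_\eps]\to h_0[u_0]$ in $L^2(\M_T)$.

Given $\psi\in H^1(\omega\times(0,T),\RR^3)$, take $\varphi=R_\eps\psi$ in \eqref{eq:weak}. By \eqref{eq:gauge} we have $\hel_3^\eps\varphi=0$, so the only singular term vanishes identically. Moreover, $\varphi\to\psi$ and $\hel_i\varphi\to\hel_i\psi$ strongly in $L^2(\M_T)$ for $i=1,2$. By \eqref{eq:product}, the remaining terms converge to those of \eqref{eq:weak0}.
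\end{proof}

It remains to account for the excess energy in \eqref{eq:excess}. We use the usual stretching of time for an initial layer.

\begin{proposition}\label{prop:layer}
For every $\delta>0$,
\[
\liminf_{\eps\to0}\ \alpha\int_0^\delta\|\partial_tu_\eps\|^2\dd t\ge\frac12\|g\|^2 .
\]
\end{proposition}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit, say $\ell$. Set
\[
U_\eps(\tau):=u_\eps(\eps^2\tau),\qquad w_\eps:=\eps^{-1}(U_\eps-u^0),
\]
and denote $\partial_\tau$ by a dot. For every $\Theta>0$,
\[
w_\eps(0)=0,\qquad
\int_0^\Theta\|\dot w_\eps\|^2\dd\tau=\int_0^{\eps^2\Theta}\|\partial_tu_\eps\|^2\dd t,\qquad
\partial_sw_\eps=\eps^{-1}\partial_sU_\eps .
\]
By \eqref{eq:bounds}, along a further subsequence $(w_\eps,\dot w_\eps,\partial_sw_\eps)\wto(w,\dot w,\partial_sw)$ in $L^2(\M_\Theta)$ for every $\Theta$, where
\begin{equation}\label{eq:ell}
w(0)=0,\qquad \alpha\int_0^\infty\|\dot w\|^2\dd\tau\le\ell .
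\end{equation}
It follows that $U_\eps=u^0+\eps w_\eps\to u^0$ and $\hel_3^\eps U_\eps\wto z:=\partial_sw-g$ in $L^2(\M_\Theta)$.

Let $\varphi$ be smooth on $\overline{\M_\Theta}$, and test \eqref{eq:weak} on $(0,\eps^2\Theta)$ with $\eps^{-1}\varphi(x,t/\eps^2)$. By \eqref{eq:bounds} and Lemma~\ref{lem:stray},
\[
\int_0^\Theta\langle\dot w_\eps-\alpha\,U_\eps\times\dot w_\eps,\varphi\rangle\dd\tau
=\int_0^\Theta\langle U_\eps\times\hel_3^\eps U_\eps,\partial_s\varphi\rangle\dd\tau+O(\eps).
\]
By \eqref{eq:product}, in the limit we obtain the linear equation
\begin{equation}\label{eq:linear}
\int_0^\Theta\langle\dot w-\alpha\,u^0\times\dot w,\varphi\rangle\dd\tau=\int_0^\Theta\langle u^0\times z,\partial_s\varphi\rangle\dd\tau .
\end{equation}

For $k\ge1$ define
\[
w_k:=\sqrt2\int_0^1w\cos(k\pi s)\dd s,\quad
z_k:=\sqrt2\int_0^1z\sin(k\pi s)\dd s,\quad
b_k:=\sqrt2\int_0^1\sin(k\pi s)\dd s .
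\]
Integration by parts gives $z_k=-k\pi w_k-b_kg$. Taking $\varphi=\psi(\sigma,\tau)\cos(k\pi s)$ in \eqref{eq:linear} gives
\[
\dot w_k-\alpha\,u^0\times\dot w_k=-k\pi\,u^0\times z_k\qquad\text{a.e.\ in }\omega\times\RR_+ .
\]
Hence $\dot w_k$ is orthogonal to $u^0$, and so are $w_k$ and $z_k$, because $w_k(0)=0$ and $g\cdot u^0=0$. Taking the cross product with $u^0$, we get
\[
\alpha\,\dot w_k+u^0\times\dot w_k=k\pi z_k .
\]
This identity, the relation $\dot z_k=-k\pi\dot w_k$, and \eqref{eq:ell} show that $z_k\in H^1(\RR_+;L^2(\omega))$, so $\|z_k(\tau)\|\to0$ as $\tau\to\infty$. They also show that $\alpha|\dot w_k|^2=-z_k\cdot\dot z_k$. Therefore
\[
\alpha\int_0^\infty\|\dot w_k\|^2\dd\tau=\frac12\|z_k(0)\|^2=\frac12b_k^2\|g\|^2 .
\]
Now sum over $k$. By Bessel's inequality and \eqref{eq:ell}, the sum on the left is at most $\ell$. By Parseval's identity for the constant function $1$, we have $\sum_kb_k^2=1$. Hence $\ell\ge\frac12\|g\|^2$.
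\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
In view of Proposition~\ref{prop:limit}, only \eqref{eq:energy0} is left. For a.e.\ $T$, inequality \eqref{eq:energy} holds for all members of the subsequence at once. Fix such a $T$. The maps $u_\eps(T)=u^0+\int_0^T\partial_tu_\eps\dd t$ converge weakly in $L^2(\M)$ to $u_0(T)$. They are bounded in $H^1(\M)$ by \eqref{eq:coercive}, so they also converge weakly in $H^1(\M)$.

Let $0<\delta<T$. On the left of \eqref{eq:energy} we use the lower bound of Theorem~\ref{thm:static} at time $T$, Proposition~\ref{prop:layer} on $(0,\delta)$, and weak lower semicontinuity on $(\delta,T)$. On the right we use \eqref{eq:excess}. The result is
\[
\F_0(u_0(T))+\frac12\|g\|^2+\alpha\int_\delta^T\|\partial_tu_0\|^2\dd t\le\F_0(u^0)+\frac12\|g\|^2 .
\]
Cancelling $\frac12\|g\|^2$ and letting $\delta\to0$ proves \eqref{eq:energy0}.
\end{proof}

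\begin{thebibliography}{99}

\bibitem{AS}
{\sc F.~Alouges and A.~Soyeur}, {\em On global weak solutions for Landau--Lifshitz equations: Existence and nonuniqueness}, Nonlinear Analysis, 18 (1992), pp.~1071--1084.

\bibitem{Carbou}
{\sc G.~Carbou}, {\em Thin layers in micromagnetism}, Mathematical Models and Methods in Applied Sciences, 11 (2001), pp.~1529--1546.

\bibitem{DDPR}
{\sc E.~Davoli, G.~Di~Fratta, D.~Praetorius, and M.~Ruggeri}, {\em Micromagnetics of thin films in the presence of Dzyaloshinskii--Moriya interaction}, Mathematical Models and Methods in Applied Sciences, 32 (2022), pp.~911--939. Numbering and comments refer to the version arXiv:2010.15541.

\bibitem{DRS}
{\sc G.~Di~Fratta, F.~N. Rybakov, and V.~Slastikov}, {\em Reduced theory of symmetric and antisymmetric exchange interactions in nanowires}, arXiv:2407.15430 (2024).

\bibitem{DS}
{\sc G.~Di~Fratta and V.~Slastikov}, {\em Curved thin-film limits of chiral Dirichlet energies}, arXiv:2212.07685 (2022).

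\bibitem{GJ}
{\sc G.~Gioia and R.~D. James}, {\em Micromagnetics of very thin films}, Proceedings of the Royal Society of London. Series A, 453 (1997), pp.~213--223.

\bibitem{HST}
{\sc D.~Hill, V.~Slastikov, and O.~Tchernyshyov}, {\em Chiral magnetism: a geometric perspective}, SciPost Physics, 10 (2021), 078.

\bibitem{ILO}
{\sc R.~Ignat and F.~L'Official}, {\em Renormalised energy between boundary vortices in thin-film micromagnetics with Dzyaloshinskii--Moriya interaction}, arXiv:2401.17830 (2024).

\bibitem{KS}
{\sc R.~V. Kohn and V.~V. Slastikov}, {\em Another thin-film limit of micromagnetics}, Archive for Rational Mechanics and Analysis, 178 (2005), pp.~227--245.

\bibitem{Kreisbeck}
{\sc C.~Kreisbeck}, {\em Another approach to the thin-film $\Gamma$-limit of the micromagnetic free energy in the regime of small samples}, arXiv:1105.4266 (2011).

\bibitem{LO}
{\sc F.~L'Official}, {\em The micromagnetic energy with Dzyaloshinskii--Moriya interaction in a thin-film regime relevant for boundary vortices}, arXiv:2203.15844 (2022).

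\bibitem{Melcher}
{\sc C.~Melcher}, {\em Chiral skyrmions in the plane}, Proceedings of the Royal Society of London. Series A, 470 (2014), 20140394.

\bibitem{RBB}
{\sc F.~N. Rybakov, A.~B. Borisov, and A.~N. Bogdanov}, {\em Three-dimensional skyrmion states in thin films of cubic helimagnets}, Physical Review B, 87 (2013), 094424.

\bibitem{SEA}
{\sc L.~Shekhtman, O.~Entin-Wohlman, and A.~Aharony}, {\em Moriya's anisotropic superexchange interaction, frustration, and Dzyaloshinsky's weak ferromagnetism}, Physical Review Letters, 69 (1992), pp.~836--839.

\end{thebibliography}

\end{document}
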